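\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{enumerate}

\begin{document}

\title{Inducing Gravity without a Cosmological Term from a Connection and the Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an induced gravity whose only gravitational variable is a torsion-free affine connection. It accepts scalars with any potential, chiral fermions and gauge fields, and it needs no gravitational term at tree level. The symmetric part of the Ricci tensor gives the light cones, and the Pfaffian of its antisymmetric part gives the volume. (\textit{i}) Classically, we prove that the two parts act as independent fields if the curvature is generic at a single point, and that every orientable globally hyperbolic spacetime is obtained from such a connection. (\textit{ii}) With quantized matter, the equation of a generic connection is exactly the trace-free semiclassical Einstein equation, to all orders in matter loops. Newton's constant is induced by the whole particle spectrum, while the vacuum energy multiplies a total derivative and drops out. No other volume element algebraic in the Ricci tensor has this property. The cosmological constant remains as a constant of integration, and flat space is a solution for every value of the cutoff.
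\begin{description}
\item[Keywords] Affine gravity; Induced gravity; Fermions; Vacuum energy.
\end{description}
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

In Sakharov's picture, the Einstein--Hilbert action is the response of quantized matter to curvature \cite{sakharov,adler,visser}. Matter that is placed on a Lorentzian manifold and integrated out leaves the effective action
\begin{equation}
\label{sakharov}
W[g]=\int d^4x\sqrt{-g}\left[-\rho+\frac{R(g)}{16\pi G_{\rm ind}}+\dots\right],
\end{equation}
with $\rho\sim\Lambda_{\rm UV}^4$ and $1/G_{\rm ind}\sim\Lambda_{\rm UV}^2$ for a cutoff $\Lambda_{\rm UV}$. The picture has two defects. The metric must be supplied in advance, and the vacuum energy $\rho$ curves spacetime at the cutoff scale.

Azri \cite{azri} addressed the first defect within purely affine gravity, where the connection is fundamental and the metric is the momentum conjugate to it \cite{eddington,kijowski}. He started from the action \cite{azri-demir}
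\begin{equation}
\label{azri}
S=2\int d^4x\,\frac{\sqrt{\left|\det\left(\xi\phi^2R_{(\mu\nu)}(\Gamma)-\partial_\mu\phi\,\partial_\nu\phi\right)\right|}}{V(\phi)}
\end{equation}
and expanded it around a constant field $\phi_c$ with $V(\phi_c)\neq0$. The classical equation of the connection then provides a metric, on which the scalar loop is computed. Three problems remain. The metric comes from a tree-level Eddington term, so gravity is present before any loop is taken. Fermions are missing, which Ref.~\cite{azri} identifies as the obstacle to using the spectrum of the standard model (SM). Finally, a vacuum energy of order $M_{Pl}^4$ is still induced.

Some of these problems have been studied classically. Demir extended Eddington's action to weaken the effect of vacuum energy \cite{demir}. Chakraborty and Padmanabhan included matter with a nonzero cosmological constant of integration \cite{cp}, and Azri and Nasri added the antisymmetric Ricci tensor to scalar models \cite{azri-nasri}. Pop{\l}awski built a metric from the square of the torsion and proposed to define spinors with it \cite{poplawski}. His theory has tree-level Einstein and cosmological terms, and its equations with spinors are left open. None of these works induces gravity from loops.

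The mechanism that we use against the vacuum energy comes from metric gravity. Kimpton and Padilla coupled matter to a composite metric whose volume element is a total derivative \cite{kp}. Hammer, Jirou\v{s}ek and Vikman \cite{hjv} showed that the choice $g_{\mu\nu}\propto|\det F/\det h|^{1/4}h_{\mu\nu}$, with $F=dA$, gives the equations of unimodular gravity \cite{ht,weinberg}. There $h_{\mu\nu}$ and $A_\mu$ are independent fields, so a metric is still postulated.

The Ricci tensor of a torsion-free connection consists of a symmetric tensor and an exact two-form. Can these take the places of $h$ and $F$? Substitution alone does not answer this, because the Ricci tensor contains derivatives of the connection. Eddington's action shows how much can change. It has no stationary point if its Ricci tensor is varied freely, but it gives all Einstein spaces with nonzero Ricci tensor if the connection is varied. We answer the question in Section~\ref{sec:2}, in two steps.
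\begin{enumerate}[A.]
\item We give an algebraic condition on the curvature, called regularity. If it holds at one point, varying the connection is equivalent, on the whole spacetime, to varying the two parts of the Ricci tensor independently. We construct an everywhere regular connection for each orientable globally hyperbolic metric. We also show that the other components of the connection are pure gauge to all orders of perturbation theory.
\item We integrate out matter of spin $0$, $1/2$ and $1$ on an arbitrary background. The equation of the connection becomes $\langle T_{\mu\nu}\rangle=\lambda g_{\mu\nu}$, where $\lambda$ is a constant of integration. It contains the induced Newton constant, and its solutions do not depend on $\rho$. We prove that this last property fixes the volume element.
\end{enumerate}
Together these steps remove the three problems of the model (\ref{azri}). We conclude in Section~\ref{sec:3}.

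\section{Building metric gravity from the Ricci tensor}
\label{sec:2}

Let $\Gamma$ be a torsion-free connection on a connected four-manifold $M$, with covariant derivative $\nabla$. All fields are smooth. Our conventions are
\begin{equation}
\label{riemann}
R^\alpha{}_{\beta\mu\nu}=\partial_\mu\Gamma^\alpha_{\nu\beta}+\Gamma^\alpha_{\mu\lambda}\Gamma^\lambda_{\nu\beta}-(\mu\leftrightarrow\nu),\qquad
R^\alpha{}_{\mu\alpha\nu}=K_{\mu\nu}+\tfrac12F_{\mu\nu}.
\end{equation}
Here $K$ is symmetric, and $F_{\mu\nu}=R^\alpha{}_{\alpha\mu\nu}=\partial_\mu\Gamma^\alpha_{\alpha\nu}-\partial_\nu\Gamma^\alpha_{\alpha\mu}$ is an exact two-form. Its Pfaffian
\begin{equation}
P=\tfrac18\epsilon^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma},\qquad P^2=\det F,\qquad F\wedge F=2P\,d^4x,
\end{equation}
is therefore a total derivative. The permutation symbol $\epsilon^{\mu\nu\rho\sigma}$ requires no metric.

We call $\Gamma$ \textit{admissible} if $K$ has signature $(-+++)$ and $P$ vanishes nowhere, and we orient $M$ so that $P>0$. With a constant length $\ell$, we define
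\begin{equation}
\label{metric}
g_{\mu\nu}(\Gamma)=\Omega K_{\mu\nu},\qquad \Omega=\ell^2\left|\frac{\det F}{\det K}\right|^{1/4},\qquad\text{so that}\qquad\sqrt{-g}=\ell^4P .
\end{equation}
The light cones are those of $K$, as they are for the scalar fluctuations of (\ref{azri}) around $\phi_c$. Only the volume is different.

For scalars $\phi$, fermions $\psi$ and gauge fields of strength $H_{\mu\nu}$, denoted together by $\Psi$, the action is
\begin{equation}
\label{action}
S[\Gamma,\Psi]=-\ell^4\!\int\! d^4x\,P\Big[\tfrac12g^{\mu\nu}D_\mu\phi\cdot D_\nu\phi+V(\phi)+\tfrac14g^{\mu\rho}g^{\nu\sigma}H_{\mu\nu}\cdot H_{\rho\sigma}
+\tfrac12\left(\bar\psi\gamma^\mu D_\mu\psi-D_\mu\bar\psi\,\gamma^\mu\psi\right)+\mathcal Y\Big],
\end{equation}
where $\mathcal Y$ contains the fermion masses and Yukawa terms. It has the following properties.
\begin{enumerate}[(a)]
\item The potential is arbitrary and may vanish. Its constant part multiplies a total derivative, and there is no Eddington or Einstein--Hilbert term.
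\item Fermions need no new gravitational field. We set $\gamma^\mu=\gamma^ae_a^\mu$, where $\eta_{ab}e^a_\mu e^b_\nu=g_{\mu\nu}(\Gamma)$ fixes the frame up to a local Lorentz transformation. The spinor derivative contains $\frac18\omega_{\mu ab}[\gamma^a,\gamma^b]$, with $\omega_{\mu ab}=e_{a\nu}(\partial_\mu e^\nu_b+\Gamma^\nu_{\mu\lambda}e_b^\lambda)$.
\item The action depends on $\Gamma$ only through $g(\Gamma)$. This is evident for the bosons. In the fermion term, $\omega$ multiplies the totally antisymmetric matrix $\{\gamma^c,[\gamma^a,\gamma^b]\}$, so only $\omega_{[cab]}$ appears \cite{hehl}. The difference between $\Gamma$ and the Levi-Civita connection of $g$ is symmetric in its lower indices and does not contribute to $\omega_{[cab]}$. A chiral projector does not affect this argument.
\end{enumerate}
One may add a term $\frac12\sqrt{-g}\,\xi\phi^2R(g)$ to the Lagrangian without changing (c).

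\subsection{Classical setup: The Ricci tensor as a free field}

Let $C^\alpha_{\mu\nu}$ be a tensor symmetric in its lower indices, with trace $a_\mu=C^\alpha_{\alpha\mu}$. From (\ref{riemann}) we have the exact formulas
\begin{align}
K_{\mu\nu}(\Gamma+C)&=K_{\mu\nu}(\Gamma)+\nabla_\alpha C^\alpha_{\mu\nu}-\nabla_{(\mu}a_{\nu)}+\mathcal N_{\mu\nu}(C),\qquad
\mathcal N_{\mu\nu}(C)=a_\lambda C^\lambda_{\mu\nu}-C^\alpha_{\mu\lambda}C^\lambda_{\nu\alpha},\nonumber\\
F(\Gamma+C)&=F(\Gamma)+da.\label{shift}
\end{align}

\subsubsection{The equation of the connection}

Consider any action that depends on $\Gamma$ through $K$ and $F$. Its variation defines a symmetric density $\pi^{\mu\nu}$ and an antisymmetric density $f^{\mu\nu}$ by
\begin{equation}
\label{momenta}
\delta S=\int d^4x\left(\pi^{\mu\nu}\delta K_{\mu\nu}+\tfrac12f^{\mu\nu}\delta F_{\mu\nu}\right).
\end{equation}
Insert the linear part of (\ref{shift}), with $C$ of compact support, and integrate by parts. The action is stationary when $\nabla_\alpha\pi^{\mu\nu}=\delta_\alpha^{(\mu}n^{\nu)}$, where $n^\nu=\nabla_\mu\pi^{\mu\nu}-\partial_\mu f^{\mu\nu}$. The trace gives $\nabla_\mu\pi^{\mu\nu}=\frac52n^\nu$, and hence $n^\nu=\frac23\partial_\mu f^{\mu\nu}$. We obtain the familiar equation of the Einstein--Eddington theories \cite{eddington},
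\begin{equation}
\label{eom}
\nabla_\alpha\pi^{\mu\nu}=\delta^\mu_\alpha j^\nu+\delta^\nu_\alpha j^\mu,\qquad j^\nu=\tfrac13\partial_\mu f^{\mu\nu}.
\end{equation}

Usually $\pi^{\mu\nu}$ is assumed to be invertible and is identified with the metric density. This is possible only for special connections. To see why, put
\begin{equation}
\tilde R^\mu{}_{\lambda\rho\sigma}=R^\mu{}_{\lambda\rho\sigma}-\tfrac12\delta^\mu_\lambda F_{\rho\sigma},
\end{equation}
where the second term accounts for the density weight. Computing $[\nabla_\rho,\nabla_\sigma]\pi^{\mu\nu}$ from (\ref{eom}) gives
\begin{equation}
\label{comm}
\tilde R^\mu{}_{\lambda\rho\sigma}\pi^{\lambda\nu}+\tilde R^\nu{}_{\lambda\rho\sigma}\pi^{\lambda\mu}
=\delta^\mu_\sigma\nabla_\rho j^\nu+\delta^\nu_\sigma\nabla_\rho j^\mu-\delta^\mu_\rho\nabla_\sigma j^\nu-\delta^\nu_\rho\nabla_\sigma j^\mu .
\end{equation}
Contract with $p_\mu p_\nu X^\rho Y^\sigma$, where the covector $p$ annihilates the vectors $X$ and $Y$. The right side vanishes, so $u=\pi$ satisfies
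\begin{equation}
\label{regular}
p_\mu p_\nu\,\tilde R^\mu{}_{\lambda\rho\sigma}\,u^{\lambda\nu}X^\rho Y^\sigma=0\qquad\text{whenever}\qquad p(X)=p(Y)=0 .
\end{equation}
We call $\Gamma$ \textit{regular} at a point if $u=0$ is the only symmetric solution of (\ref{regular}) there. This says that a linear system in ten unknowns, with coefficients linear in the curvature, has rank ten. It is thus an open condition. We call $\Gamma$ \textit{generic} if it is regular at one point at least.

For a generic solution, $\pi$ vanishes near the regular point, and so does $j^\nu=\frac15\nabla_\mu\pi^{\mu\nu}$. To extend this to all of $M$ we close the system, as is done for the related metrisability equation of projective geometry \cite{em}. Contract (\ref{comm}) on $\mu$ and $\sigma$, and use $\nabla_\mu j^\mu=\partial_\mu j^\mu=0$. The result is
\begin{equation}
\label{prolong}
4\nabla_\rho j^\nu=\tilde R^\mu{}_{\lambda\rho\mu}\pi^{\lambda\nu}+\tilde R^\nu{}_{\lambda\rho\mu}\pi^{\lambda\mu}.
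\end{equation}
Along any curve, (\ref{eom}) and (\ref{prolong}) are linear homogeneous ordinary differential equations for $(\pi,j)$. A solution that vanishes at one point therefore vanishes everywhere. Conversely, $\pi=j=0$ solves (\ref{eom}). Hence, for generic connections,
\begin{equation}
\label{free}
\frac{\delta S}{\delta\Gamma^\alpha_{\mu\nu}}=0\qquad\Longleftrightarrow\qquad\pi^{\mu\nu}=0\quad\text{and}\quad\partial_\mu f^{\mu\nu}=0 .
\end{equation}

\subsubsection{Regular connections with a given Ricci tensor}

We must now show that regular connections exist, and that there are enough of them. Connections with prescribed Ricci tensor were constructed locally, for analytic data, by Gasqui \cite{gasqui}. We need smooth global solutions that are also regular, and we construct them directly.

Let $M=\mathbb R\times\Sigma$ with $\Sigma$ orientable. We prescribe any symmetric tensor $K$ with $K(\partial_t,\partial_t)<0$ and any exact form $F=da$. After adding a gradient to $a$, we may assume $a(\partial_t)=0$. An orientable three-manifold is parallelizable, so we can choose a frame $e_0=\partial_t$, $e_i$ with $e_i$ tangent to $\Sigma$ and independent of $t$. All components below refer to this frame. Let $\bar\Gamma$ be the Levi-Civita connection of the product Riemannian metric that makes the frame orthonormal. It serves only as a reference. Its derivative along $e_0$ is $\partial_t$, written as a dot, and we denote its spatial derivative by $\bar\nabla_i$. Its curvature is purely spatial, and its Ricci tensor $\bar R_{ij}$ is symmetric.

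Write $\Gamma=\bar\Gamma+C$ with
\begin{equation}
C^\alpha_{00}=0,\qquad C^i_{0j}=N^i{}_j,\qquad C^0_{0i}=b_i,\qquad C^0_{ij}=B_{ij},\qquad C^i_{jk}=c^i_{jk},
\end{equation}
and choose $N={\rm diag}(\nu,-\nu,0)$ with $\nu=\sqrt{-K_{00}/2}$. The trace of $C$ equals $a$ if we set
\begin{equation}
\label{trace}
c^k_{kk}=a_k-b_k-\sum_{j\neq k}c^j_{jk}\qquad(\text{no sum on }k).
\end{equation}
Then (\ref{shift}) gives $F(\Gamma)=da$ and $K_{00}(\Gamma)=-{\rm tr}\,N^2$, which are the prescribed values. The other components of $K$ impose
\begin{align}
K_{0i}&=\dot b_i+\bar\nabla_jN^j{}_i-\tfrac12\dot a_i+(a_j-b_j)N^j{}_i-N^j{}_kc^k_{ij},\label{K0i}\\
K_{ij}&=\dot B_{ij}-B_{ik}N^k{}_j-B_{jk}N^k{}_i+\bar R_{ij}+\bar\nabla_kc^k_{ij}-\bar\nabla_{(i}a_{j)}+a_kc^k_{ij}-b_ib_j-c^k_{il}c^l_{jk}.\label{Kij}
\end{align}
We use the freedom in $c$ to make $\Gamma$ regular. The relevant curvature components are
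\begin{align}
\tilde R^j{}_{00i}&=(\dot N+N^2)^j{}_i\equiv J^j{}_i,\\
\tilde R^j{}_{k0i}&=\dot c^j_{ik}-\bar\nabla_iN^j{}_k+N^j{}_lc^l_{ik}-c^j_{il}N^l{}_k-N^j{}_ib_k-\tfrac12\delta^j_k\dot a_i .
\end{align}
For each cyclic permutation $(j,j',j'')$ of $(1,2,3)$ we require, with no summation,
\begin{equation}
\label{design}
\tilde R^j{}_{k0j'}=\delta_{kj'}\quad(k=1,2,3),\qquad\tilde R^j{}_{j0j''}=1,\qquad c^j_{j''j''}=0 .
\end{equation}
After (\ref{trace}) is substituted, (\ref{K0i}) and (\ref{design}) give the time derivatives of the fifteen unknowns
\[
b_j,\qquad c^j_{j'j},\qquad c^j_{j'j'},\qquad c^j_{j'j''},\qquad c^j_{j''j}.
\]
These equations are linear and contain no spatial derivative of an unknown. With zero data at $t=0$, they have a smooth solution on all of $M$. Equation (\ref{Kij}) is then a linear ordinary differential equation for the symmetric tensor $B_{ij}$, and it too has a global smooth solution.

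It remains to check regularity. Let $u$ satisfy (\ref{regular}) at some point, and take $X=e_0$. First let $Y=e_i$, and let $p$ be the coframe element dual to $e_j$, with $j\neq i$. Since $J$ is diagonal, the condition is $\sum_k\tilde R^j{}_{k0i}u^{kj}=0$, with no sum on $j$. The choice $i=j'$ gives $u^{j'j}=0$, so all off-diagonal spatial components vanish. The choice $i=j''$ then gives $u^{jj}=0$.

For arbitrary spatial $p$ and $Y$ with $p(Y)=0$, the condition now reads $p(JY)\,u^{0k}p_k=0$. We can choose $Y$ with $p(JY)\neq0$ unless $p$ is a left eigenvector of $J$. The matrix $J$ has a zero eigenvalue and trace $2\nu^2>0$, so it is not a multiple of the identity. The allowed $p$ are therefore dense, and $u^{0k}=0$.

Finally, fix one such pair $(p,Y)$ and a spatial vector $Y'$ with $p(Y')=1$. The covector $p+\varepsilon\,dt$ annihilates both $Y$ and $X=e_0-\varepsilon Y'$. With these, (\ref{regular}) gives $\varepsilon u^{00}[p(JY)+O(\varepsilon)]=0$, so $u^{00}=0$. Thus $\Gamma$ is regular everywhere.

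This example also justifies the word generic. Given any $\Gamma$, take a regular connection $\Gamma_0$ on a small coordinate ball and a bump function $\beta$ equal to one near its centre. At the centre, the $10\times10$ minors of the system (\ref{regular}) for $\Gamma+\varepsilon\beta(\Gamma_0-\Gamma)$ are polynomials in $\varepsilon$. One of them is nonzero at $\varepsilon=1$, and hence for all small $\varepsilon\neq0$. So generic connections form an open and dense set.

\subsubsection{Realizing a given spacetime}

Let $(M,g)$ be orientable and globally hyperbolic. Then $M=\mathbb R\times\Sigma$ smoothly, with $\partial_t$ timelike \cite{bs}. We take $K=g/\ell^2$. By (\ref{metric}), the construction above gives $g(\Gamma)=g$ once we have an exact form $F$ with $\ell^4P=\sqrt{-g}$.

It is enough to find an exact form $F_0$ on $\mathbb R\times\Sigma$ such that
\begin{equation}
\label{F0}
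F_0\wedge F_0=2\,d\tau\wedge\varpi,
\end{equation}
where $\tau$ is the coordinate on $\mathbb R$ and $\varpi$ is some volume form on $\Sigma$. Indeed, write the volume form of $g$ as $\ell^4m\,dt\wedge\varpi$ with $m>0$. The pullback of $F_0$ under $(t,x)\mapsto(\int_0^tm\,dt',x)$ is then the required $F$.

If $\Sigma$ is not compact, it has an immersion $(x,y,z)$ into $\mathbb R^3$, as does every open orientable three-manifold \cite{whitehead}. We then take $F_0=d\tau\wedge dx+dy\wedge dz$.

If $\Sigma$ is compact, it has a one-form $\alpha$ such that $\varpi=\alpha\wedge d\alpha$ vanishes nowhere \cite{martinet}. By Darboux's theorem, $\alpha=dz+x\,dy$ in some chart $\mathcal O$. Choose a smooth function $\chi(s)\geq\frac12$ on $\mathbb R$ with $\chi(s)=s$ for $s\geq1$. On the open set $U=\big((1,\infty)\times\Sigma\big)\cup(\mathbb R\times\mathcal O)$ define
\begin{equation}
A=s\,\alpha\quad\text{for }s>1,\qquad A=s\,dz+\chi(s)\,x\,dy\quad\text{on }\mathbb R\times\mathcal O .
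\end{equation}
The two expressions agree on the overlap, and $dA\wedge dA=2\chi\,ds\wedge\varpi$. Each line $\mathbb R\times\{x\}$ meets $U$ in an interval containing $s=2$. The flow of $\partial_s$ from $s=2$, normalized in a complete Riemannian metric on $U$, therefore identifies $U$ with $\mathbb R\times\Sigma$. Both ends have infinite volume because $\chi\geq\frac12$. Greene and Shiohama \cite{gs} proved that two positive volume forms on a connected, oriented, noncompact manifold are related by a diffeomorphism if they have the same total volume and the same ends of infinite volume. A pullback of $dA$ thus satisfies (\ref{F0}).

\subsubsection{The remaining components of the connection}

Let $\Gamma$ be admissible and everywhere regular, and let $LC=(\nabla_\alpha C^\alpha_{\mu\nu}-\nabla_{(\mu}a_{\nu)},\,a_\mu)$. We construct a differential operator $Q$ with $LQ=1$. That generic underdetermined operators have such inverses is an idea of Gromov \cite{gromov}.

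Take a trace-free tensor $Z^{\rho\sigma}{}_{\mu\nu}$, antisymmetric in $\rho\sigma$ and symmetric in $\mu\nu$, and set $C^\rho_{\mu\nu}=\nabla_\sigma Z^{\rho\sigma}{}_{\mu\nu}$. Then $a=0$, and the Ricci identity gives
\begin{equation}
\label{Z}
\nabla_\rho C^\rho_{\mu\nu}=-\tfrac12\left(\tilde R^\lambda{}_{\mu\rho\sigma}Z^{\rho\sigma}{}_{\lambda\nu}+\tilde R^\lambda{}_{\nu\rho\sigma}Z^{\rho\sigma}{}_{\lambda\mu}\right).
\end{equation}
The right side is algebraic in $Z$. The tensors $X^{[\rho}Y^{\sigma]}p_\mu p_\nu$ with $p(X)=p(Y)=0$ are trace-free. Any $u^{\mu\nu}$ that annihilates the range of (\ref{Z}) therefore satisfies (\ref{regular}), and so it is zero. Hence the map (\ref{Z}) is onto at each point and has a smooth algebraic right inverse. To define $Q(k,a)$, start from $\frac15(\delta^\alpha_\mu a_\nu+\delta^\alpha_\nu a_\mu)$, which has trace $a$. Then add the term $\nabla_\sigma Z^{\alpha\sigma}{}_{\mu\nu}$ that corrects the first component of $L$ to $k$.

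Now change variables from a perturbation $C$ to
\begin{equation}
k=K(\Gamma+C)-K(\Gamma),\qquad a_\mu=C^\alpha_{\alpha\mu},\qquad w=(1-QL)C .
\end{equation}
By (\ref{shift}), $C=w+Q\big(k-\mathcal N(C),a\big)$. Since $\mathcal N$ is quadratic, iteration solves this equation uniquely as a formal power series, for any $k$, any $a$ and any $w$ in the range of the projector $1-QL$. Each term is local. The action does not contain $w$, so $w$ is pure gauge. The scale of $K$ is also pure gauge, since it cancels in (\ref{metric}). The field $a$ enters only through
\begin{equation}
P(\Gamma+C)=P(\Gamma)+\partial_\mu v^\mu,\qquad v^\mu=\tfrac12\epsilon^{\mu\nu\rho\sigma}a_\nu\left(F_{\rho\sigma}+\partial_\rho a_\sigma\right).
\end{equation}
As $F$ is invertible, the map $a\mapsto v$ can be inverted by iteration in the same way. We are left with a conformal metric and a vector density whose divergence is the volume element. These are the variables of Henneaux--Teitelboim gravity \cite{ht}.

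We have established the following results.
\begin{enumerate}[(i)]
\item For any action built from the Ricci tensor, the equation of a generic connection is (\ref{free}). Generic connections are open and dense.
\item Every orientable globally hyperbolic metric equals $g(\Gamma)$, on the whole spacetime, for a smooth admissible connection that is regular everywhere.
\item To all orders of perturbation theory around such a connection, a theory built from $g(\Gamma)$ is the corresponding Henneaux--Teitelboim theory together with pure gauge fields. The connection adds no propagating mode, and in particular no ghost.
\end{enumerate}
Result (ii) covers the Minkowski, Kruskal and orientable Friedmann spacetimes. Ricci-flat metrics cannot be reached when the metric is defined as the momentum $\pi^{\mu\nu}$ \cite{poplawski2}. They are allowed here because $K$ is the Ricci tensor of $\Gamma$, which is not the Levi-Civita connection of $g$.

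\subsection{Quantum corrections: Newton's constant without a cosmological term}

We now quantize the matter and keep the connection classical, as in Refs.~\cite{sakharov,azri}. The matter content is assumed to be anomaly free. We build the regulator from $g(\Gamma)$, which preserves the gauge freedom found above. By property (c),
\begin{equation}
\int\mathcal D\Psi\,e^{iS[\Gamma,\Psi]}=e^{iW[g(\Gamma)]},
\end{equation}
where $W$ is the usual effective action in curved space. No field equation has been used, so we may vary the connection:
\begin{equation}
\label{dW}
\delta W=\tfrac12\int d^4x\sqrt{-g}\,\langle T^{\mu\nu}\rangle\,\delta g_{\mu\nu}.
\end{equation}
Here $\langle T^{\mu\nu}\rangle$ is the full stress tensor, including its cutoff-dependent terms and any background matter. We use only that it is a smooth symmetric tensor. The argument therefore holds at every loop order, includes the nonlocal terms, and applies equally to real-time expectation values.

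From (\ref{metric}),
\begin{equation}
\delta g_{\mu\nu}=\Omega\left(\delta K_{\mu\nu}-\tfrac14g_{\mu\nu}g^{\alpha\beta}\delta K_{\alpha\beta}\right)+\frac{\delta P}{2P}\,g_{\mu\nu},\qquad
\delta P=\tfrac14\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}\,\delta F_{\mu\nu}.
\end{equation}
Comparing (\ref{dW}) with (\ref{momenta}), and writing $\langle T\rangle=g_{\mu\nu}\langle T^{\mu\nu}\rangle$, we find
\begin{equation}
\label{pif}
\pi^{\mu\nu}=\tfrac12\Omega\sqrt{-g}\left(\langle T^{\mu\nu}\rangle-\tfrac14\langle T\rangle g^{\mu\nu}\right),\qquad
f^{\mu\nu}=\tfrac18\ell^4\langle T\rangle\,\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}.
\end{equation}
Since $F$ is closed and invertible, $\partial_\mu f^{\mu\nu}=0$ is equivalent to $\partial_\mu\langle T\rangle=0$. Equation (\ref{free}) now gives our main result. \textit{A generic admissible connection solves the affine field equation if and only if}
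\begin{equation}
\label{main}
\langle T_{\mu\nu}\rangle=\lambda\,g_{\mu\nu}\qquad\text{for some constant }\lambda .
\end{equation}
\textit{By result} (ii), \textit{every orientable globally hyperbolic solution of} (\ref{main}) \textit{comes from such a connection.}

To recognize this equation, separate the first two terms of (\ref{sakharov}):
\[
\langle T_{\mu\nu}\rangle=-\rho\,g_{\mu\nu}-\frac{G_{\mu\nu}(g)}{8\pi G_{\rm ind}}+t_{\mu\nu}.
\]
The remainder $t_{\mu\nu}$ contains the excitations of matter and the higher-curvature terms. Then (\ref{main}) becomes
\begin{equation}
\label{einstein}
G_{\mu\nu}(g)+\Lambda g_{\mu\nu}=8\pi G_{\rm ind}\,t_{\mu\nu},\qquad\Lambda=8\pi G_{\rm ind}(\rho+\lambda).
\end{equation}
Because $\lambda$ is arbitrary, so is $\Lambda$, and the set of solutions does not depend on $\rho$. In fact $\rho$ never enters the affine equation (\ref{eom}), since it cancels in both $\pi^{\mu\nu}$ and $j^\nu$. Minkowski space with a Poincar\'e invariant vacuum solves (\ref{main}) for every cutoff and at every loop order, with no counterterm tuned. By result (iii) and Ref.~\cite{ht}, the only local gravitational modes at two-derivative order are the two polarizations of the graviton.

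The induced constants follow from standard heat kernel coefficients \cite{visser,vassilevich}. With a proper-time cutoff, each operator $-\Box_g+E$ contributes
\begin{equation}
-\frac{\sigma}{32\pi^2}\int_{\Lambda_{\rm UV}^{-2}}\frac{ds}{s^3}\int d^4x\sqrt g\;{\rm tr}\left[1+s\left(\tfrac16R-E\right)+\dots\right]
\end{equation}
to the Euclidean one-loop action, with a statistical weight $\sigma$. We neglect masses. A real scalar has $\sigma=1$ and $E=-\xi R$. A two-component Weyl fermion has $\sigma=-1$ and $E=R/4$. A gauge field has $\sigma=1$ and $E=R^\mu{}_\nu(g)$, and its ghosts have $\sigma=-2$ and $E=0$. For $N_0$, $N_{1/2}$ and $N_1$ such fields the leading terms are
\begin{equation}
\label{G}
\frac1{G_{\rm ind}}=\frac{\Lambda_{\rm UV}^2}{12\pi}\left[(1+6\xi)N_0+N_{1/2}-4N_1\right],\qquad
\rho=-\frac{\Lambda_{\rm UV}^4}{64\pi^2}\left(N_0-2N_{1/2}+2N_1\right).
\end{equation}
The SM has $(N_0,N_{1/2},N_1)=(4,45,12)$. This gives $1/G_{\rm ind}=(1+24\xi)\Lambda_{\rm UV}^2/12\pi$, which is positive for the minimal action (\ref{action}). It also gives $\rho=31\Lambda_{\rm UV}^4/32\pi^2$, but this number appears only in the boundary term $-\frac12\rho\,\ell^4\int F\wedge F$. As always in Sakharov's approach, the coefficients in (\ref{G}) depend on the regulator. Equation (\ref{main}) does not.

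The decoupling of $\rho$ determines the volume element. Let $\mathcal V(K,F)$ be a smooth scalar density built without derivatives from the Ricci tensor, defined for Lorentzian $K$ and $P>0$. Suppose that $\int\mathcal V\,d^4x$ never contributes to the field equation. Any pair $(K,F)$, written in a basis with $K_{00}<0$ and extended as constants on $\mathbb R^4$, belongs to a regular connection by our construction. Then (\ref{free}) gives $\partial\mathcal V/\partial K_{\mu\nu}=0$ at that pair. The forms of signature $(-+++)$ make up a connected set, so $\mathcal V$ depends on $F$ alone. The ratio $\mathcal V/P$ is invariant under $GL^+(4,\mathbb R)$, which acts transitively on the two-forms with $P>0$. Hence
\begin{equation}
\mathcal V={\rm const}\times P .
\end{equation}
Thus (\ref{metric}) is the only metric algebraic in the Ricci tensor that has the light cones of $K$ and decouples the vacuum energy. In particular, the volume element $\sqrt{|\det K|}$ of Ref.~\cite{azri} cannot decouple it, and neither can any other one made algebraically from $K$ alone. Table~\ref{table1} compares the three approaches.

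\begin{table}[t]
\caption{\label{table1}Metric induced gravity, the affine model of Ref.~\cite{azri}, and the present model.}
\begin{ruledtabular}
\begin{tabular}{llll}
 & Metric \cite{sakharov} & Affine \cite{azri} & Present model\\
\colrule
Gravitational variable & $g_{\mu\nu}$ & $\Gamma$ & $\Gamma$\\
Spins in the loops & $0,\ 1/2,\ 1$ & $0$ & $0,\ 1/2,\ 1$\\
Scalar potential & any & nonzero & any\\
Tree-level gravity required & no & yes & no\\
Background of the loops & any metric & Einstein space & any admissible $\Gamma$\\
Induced vacuum term & $\rho\sqrt{-g}$ & $\propto\rho\sqrt{|\det K|}$ & total derivative\\
Flat solution for every $\rho$ & no & no & yes
\end{tabular}
\end{ruledtabular}
\end{table}

We close this section with the limits of these results.
\begin{enumerate}[i.]
\item The observed value of $\Lambda$ is not predicted. As in unimodular gravity \cite{weinberg,ps}, it is set by initial data, and changes of the vacuum energy in phase transitions still gravitate.
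\item Genericity is part of the definition of the model. We have not classified the solutions whose curvature is regular nowhere. By (\ref{eom}) and (\ref{prolong}), even these obey (\ref{main}) everywhere if they obey it on some open set.
\item Loops of the connection are not included. Result (iii), which is a statement about formal power series, would be the starting point for them.
\end{enumerate}

\section{Summary}
\label{sec:3}

An affine theory of induced gravity should obtain the metric from the connection and its dynamics from the known particles. The model of Ref.~\cite{azri} went part of the way for scalar fields, with a tree-level gravitational term and a Planckian vacuum energy.

We have shown that the full Ricci tensor of a torsion-free connection is enough for the whole standard model. Its symmetric part gives the light cones and its antisymmetric part gives the volume. For generic connections the two parts behave as independent fields, and they reproduce every orientable globally hyperbolic spacetime. Around an everywhere regular connection, the remaining components are pure gauge.

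When matter is integrated out, the equation of the connection is the semiclassical Einstein equation with an induced Newton constant and a free cosmological constant of integration. The vacuum energy drops out at every order in matter loops, and this requirement singles out the volume element. What selects the observed value of the constant of integration remains open.

\end{document}
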